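\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the rigidity of the flag structure]
{A short proof of the rigidity of the flag structure for Cowen-Douglas operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ji, Jiang, Keshari and Misra proved that a unitary operator intertwining two
Cowen-Douglas operators with a flag structure is block diagonal. We give a
short, self-contained proof. To each Cowen-Douglas operator of rank one we
attach a sequence of positive numbers, which for a weighted shift is the
sequence of products of the weights. One inequality shows that this sequence
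singles out the first subspace of the flag, and rigidity follows.
Irreducibility and the complete set of unitary invariants are recovered as
consequences.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, Hilbert spaces are complex and separable, operators are bounded
and linear, and $\Omega$ is a non-empty connected open subset of $\mathbb C$.
Our starting point is the following definition of Cowen and Douglas \cite{cd}.

\begin{defn}
An operator $T$ on a Hilbert space $\mathcal H$ belongs to $B_n(\Omega)$ if
\begin{enumerate}
\item[(i)] $T-w$ is onto and $\dim\ker(T-w)=n$ for every $w\in\Omega$;
\item[(ii)] the closed linear span of the spaces $\ker(T-w)$, $w\in\Omega$, is
$\mathcal H$.
\end{enumerate}
\end{defn}

The eigenspaces of such an operator are the fibers of a holomorphic Hermitian
vector bundle $E_T$, which determines $T$ up to unitary equivalence \cite{cd}.
For $n=1$, this information is carried by one function, the curvature
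$$\mathcal K_T(w)=-\frac{\partial^2}{\partial w\,\partial\bar w}\log\|t(w)\|^2,$$
where $t$ is a local holomorphic section of $E_T$ without zeros. In higher rank
the invariants are much harder to use. This led Ji, Jiang, Keshari and Misra
\cite{announce,jjkm} to introduce a class $\mathcal FB_n(\Omega)$ of upper
triangular operator matrices with diagonal entries in $B_1(\Omega)$; see
Definition \ref{flag}. Their main theorem \cite[Theorem 3.4]{jjkm} is that every
unitary intertwining two members of this class is diagonal. (Statement numbers
and descriptions of proofs in \cite{jjkm} refer to the preprint of May 2014.)

Their proof for general $n$ examines an invertible intertwiner and its inverse
block by block. Certain products of blocks are shown to lie in both the kernel
and the range of an inner derivation. These products are quasi-nilpotent by the
Kleinecke-Shirokov theorem \cite{kl,sh}, and they vanish by a lemma on the
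commutant of an operator in $B_1(\Omega)$. Dense range arguments then decide
which factor is zero, and the procedure is repeated along a row. The case $n=2$
is treated beforehand, and a further induction passes from triangular to
diagonal unitaries. Xie, Ji, Xu and Ji \cite{xjxj} have extended this method to
quasi-affinities and to more general diagonal entries.

In this paper we show instead how to recognize the flag from the operator. For
$A$ in $B_1(\Omega)$, let $\beta_m(A,w)$ be the norm of $(A-w)^m$ on
$\ker(A-w)^{m+1}$. Among all restrictions of $T\in\mathcal FB_n(\Omega)$ that
belong to $B_1(\Omega)$, the first diagonal entry has the largest $\beta_m$: any
other one loses a factor of $m$, for all but countably many $w$. Two different
subspaces cannot both have this property, and this is the whole proof. It uses
neither the Kleinecke-Shirokov theorem nor quasi-nilpotent operators, involves
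only two blocks of an intertwiner at a time, and needs no separate treatment of
$n=2$. The argument is complete at Theorem \ref{rigid} and relies on no result
from the papers cited.

Several ingredients have a history. Products of weights are the classical
similarity invariants of weighted shifts \cite{shields}. The identity
\eqref{power} is of the kind used by Wielandt \cite{wi} to show that the identity
operator is not a commutator. The closest precedent for our estimate is due to
Jiang, Ji and Keshari \cite[Proposition 3.5]{jjk}, who show for two weighted
backward shifts that a growth condition on the products of the weights rules out
a non-zero solution $C$ of \eqref{pair}. Lemma \ref{estimate} is a basis-free
counterpart, valid in all of $B_1(\Omega)$. Lemma \ref{generic} is standard (cf.
\cite[Proposition 2.3]{jjkm}), and multiplication by a string of superdiagonal
entries is borrowed from \cite{jjkm}. What we add is the characterization of the
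flag by growth, and the proof of rigidity that results from it.

\section{A growth invariant for operators in $B_1(\Omega)$}

\subsection{\large\sf Definitions}
The following numbers replace the products of weights when the operator is not a
shift.

\begin{defn}
For $A\in B_1(\Omega)$, $w\in\Omega$ and $m\geq1$, set
$$\beta_m(A,w)=\sup\big\{\|(A-w)^mx\| : x\in\ker(A-w)^{m+1},\ \|x\|\leq1\big\}.$$
\end{defn}

Since $(A-w)^m$ is onto, some $x$ is carried by it to a non-zero vector of
$\ker(A-w)$. Hence $0<\beta_m(A,w)<\infty$. If $A$ is the backward shift with
$Ae_0=0$ and $Ae_m=a_me_{m-1}$, $a_m>0$, then $\beta_m(A,0)=a_1\cdots a_m$.

We call a statement true for \emph{generic} $w$ if it holds for all but countably
many $w\in\Omega$. Finitely many such statements hold simultaneously at some
point of $\Omega$.

\begin{lem}\label{generic}
Let $A\in B_1(\Omega)$ act on $\mathcal M$, and let $C$ be a non-zero operator
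from $\mathcal M$ to a Hilbert space. Then $C\ker(A-w)\neq\{0\}$ for generic $w$.
In particular, if $CA=BC$ with $B\in B_1(\Omega)$, then $C$ maps the line
$\ker(A-w)$ onto the line $\ker(B-w)$ for generic $w$.
\end{lem}

\begin{proof}
Given $w_0\in\Omega$, take a right inverse $V$ of $A-w_0$ and a non-zero
$e\in\ker(A-w_0)$. Since $A-w=(A-w_0)(I-(w-w_0)V)$, the holomorphic function
$t(w)=(I-(w-w_0)V)^{-1}e$ spans $\ker(A-w)$ for $w$ near $w_0$. So the set of $w$
with $C\ker(A-w)=\{0\}$ is locally the zero set of a holomorphic function $Ct$.
As $\Omega$ is connected, this set is either discrete, hence countable, or all of
$\Omega$. In the second case $C=0$, because the eigenvectors span $\mathcal M$.
\end{proof}

\subsection{\large\sf The basic estimate}
The next lemma is the only estimate we need.

\begin{lem}\label{estimate}
Let $A,B\in B_1(\Omega)$, and let $C,L$ be operators satisfying
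\begin{equation}\label{pair}
CA=BC,\qquad LA-BL=C.
\end{equation}
If $w\in\Omega$ and $C\ker(A-w)\neq\{0\}$, then
$\beta_m(A,w)/\beta_m(B,w)=O(1/m)$ as $m\to\infty$.
\end{lem}

\begin{proof}
Subtracting $w$ from both $A$ and $B$ does not affect \eqref{pair}, so we may take
$w=0$. As $\ker A$ is a line, there is $c>0$ with $\|Cy\|=c\|y\|$ for all
$y\in\ker A$. By \eqref{pair},
\begin{equation}\label{power}
LA^{m+1}-B^{m+1}L=\sum_{j=0}^mB^j(LA-BL)A^{m-j}=(m+1)\,CA^m.
\end{equation}
Let $x\in\ker A^{m+1}$, $\|x\|\leq1$. Then $A^mx\in\ker A$, and \eqref{power} gives
$$B^m(BLx)=-(m+1)\,CA^mx\in\ker B.$$
Thus $BLx\in\ker B^{m+1}$, and taking norms yields
$(m+1)\,c\,\|A^mx\|\leq\beta_m(B,0)\,\|BL\|$. Now take the supremum over $x$.
\end{proof}

\section{Rigidity of the flag structure}
We recall the class introduced in \cite{jjkm}.

\begin{defn}\label{flag}
An operator $T$ on $\mathcal H=\mathcal H_0\oplus\cdots\oplus\mathcal H_{n-1}$ is
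in $\mathcal FB_n(\Omega)$ if
$$T=\begin{pmatrix}
T_0&S_{0,1}&\cdots&S_{0,n-1}\\
0&T_1&\ddots&\vdots\\
\vdots&\ddots&\ddots&S_{n-2,n-1}\\
0&\cdots&0&T_{n-1}
\end{pmatrix},$$
where every $T_i$ is in $B_1(\Omega)$, and
$$S_{i,i+1}\neq0,\qquad T_iS_{i,i+1}=S_{i,i+1}T_{i+1}\qquad(0\leq i\leq n-2).$$
The entries $S_{i,j}$ with $j\geq i+2$ are arbitrary.
\end{defn}

Thus $\mathcal FB_1(\Omega)=B_1(\Omega)$, and for $n\geq2$ deleting the first row
and column of $T$ leaves an operator in $\mathcal FB_{n-1}(\Omega)$. The spaces and
entries belonging to a second operator $\tilde T$ will carry a tilde. The first
proposition says what is special about $\mathcal H_0$.

\begin{prop}\label{growth}
Let $T\in\mathcal FB_n(\Omega)$ and $A\in B_1(\Omega)$, and let $X$ be an operator
with $XA=TX$ whose range is not contained in $\mathcal H_0$. Then
$\beta_m(A,w)/\beta_m(T_0,w)=O(1/m)$ for generic $w$.
\end{prop}

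\begin{proof}
Write $X$ as a column with entries $X_0,\ldots,X_{n-1}$, and let $X_k$ be the last
non-zero one. By hypothesis $k\geq1$. Rows $k$ and $k-1$ of $XA=TX$ read
$$X_kA=T_kX_k,\qquad X_{k-1}A-T_{k-1}X_{k-1}=S_{k-1,k}X_k.$$
Put $R=S_{0,1}\cdots S_{k-2,k-1}$, with $R=I$ if $k=1$. Since $RT_{k-1}=T_0R$, the
operators
$$L=RX_{k-1},\qquad C=RS_{k-1,k}X_k$$
satisfy \eqref{pair} with $B=T_0$. Each of the factors
$S_{0,1},\ldots,S_{k-1,k},X_k$ of $C$ is a non-zero intertwiner between operators in
$B_1(\Omega)$. By Lemma \ref{generic}, $C$ therefore maps $\ker(A-w)$ onto
$\ker(T_0-w)$ for generic $w$, and Lemma \ref{estimate} applies.
\end{proof}

We now use this proposition in both directions.

\begin{prop}\label{triangular}
If $T,\tilde T\in\mathcal FB_n(\Omega)$ and $X$ is an invertible operator with
$XT=\tilde TX$, then $X$ and $X^{-1}$ are upper triangular.
\end{prop}

\begin{proof}
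There is nothing to prove for $n=1$, so let $n\geq2$. Suppose that
$X\mathcal H_0\not\subseteq\tilde{\mathcal H}_0$ and
$X^{-1}\tilde{\mathcal H}_0\not\subseteq\mathcal H_0$. The restriction
$X|_{\mathcal H_0}$ intertwines $T_0$ with $\tilde T$, and
$X^{-1}|_{\tilde{\mathcal H}_0}$ intertwines $\tilde T_0$ with $T$. By Proposition
\ref{growth}, there is a point $w$ at which
$$\frac{\beta_m(T_0,w)}{\beta_m(\tilde T_0,w)}\longrightarrow0
\qquad\text{and}\qquad
\frac{\beta_m(\tilde T_0,w)}{\beta_m(T_0,w)}\longrightarrow0,$$
which is absurd. So one of the two inclusions holds, and by symmetry we may assume
$X\mathcal H_0\subseteq\tilde{\mathcal H}_0$. Then $X$, being injective, maps each
line $\ker(T_0-w)$ onto the line $\ker(\tilde T_0-w)$. Taking closed spans gives
$X\mathcal H_0=\tilde{\mathcal H}_0$.

Consequently, deleting the first row and column of $X$ and of $X^{-1}$ leaves two
mutually inverse operators. They intertwine the members of
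$\mathcal FB_{n-1}(\Omega)$ obtained in the same way from $T$ and $\tilde T$, and so
they are upper triangular by induction on $n$.
\end{proof}

\subsection{\large\sf Rigidity}
The theorem of Ji, Jiang, Keshari and Misra is now immediate.

\begin{thm}\label{rigid}
Let $T,\tilde T\in\mathcal FB_n(\Omega)$. Every unitary $U$ with $UT=\tilde TU$ is
diagonal. Hence $T$ and $\tilde T$ are unitarily equivalent if and only if there are
unitaries $U_i:\mathcal H_i\to\tilde{\mathcal H}_i$, $0\leq i\leq n-1$, with
\begin{equation}\label{entries}
U_iT_i=\tilde T_iU_i\quad\text{for all }i,\qquad
U_iS_{i,j}=\tilde S_{i,j}U_j\quad\text{for all }i<j.
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{triangular}, both $U$ and $U^*=U^{-1}$ are upper triangular. So
$U=U_0\oplus\cdots\oplus U_{n-1}$ with each $U_i$ unitary. For an operator of this
form, \eqref{entries} is the equation $UT=\tilde TU$ written entry by entry.
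\end{proof}

\begin{rem}
Let $\mathcal M\neq\mathcal H_0$ be a closed invariant subspace of $T$ with
$T|_{\mathcal M}\in B_1(\Omega)$. It is not contained in $\mathcal H_0$, since it would
then contain every line $\ker(T_0-w)$. Applied to the inclusion map, Proposition
\ref{growth} gives
$$\beta_m(T|_{\mathcal M},w)=O\big(\beta_m(T_0,w)/m\big)\qquad\text{for generic }w.$$
This is the description of $\mathcal H_0$ announced in the introduction.

Such subspaces do occur. Let $B$ be the unweighted backward shift on the orthonormal
basis $\{e_m\}_{m\geq0}$, and let
$T=\big(\begin{smallmatrix}B&I\\0&B\end{smallmatrix}\big)$. The vectors
$f_m=(-(m+1)e_{m+1},\,e_m)$ are orthogonal, $Tf_0=0$, and $Tf_m=f_{m-1}$ for $m\geq1$.
On their closed span $\mathcal M$, the operator $T$ is a backward shift with positive
weights tending to $1$, so it lies in $B_1(\mathbb D)$, where $\mathbb D$ is the unit
disc. Here $\beta_m(B,0)=1$, while
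$\beta_m(T|_{\mathcal M},0)=\|f_0\|/\|f_m\|\sim\sqrt2/m$. In particular, the order
$1/m$ in Lemma \ref{estimate} cannot be improved.
\end{rem}

\section{Applications to irreducibility and unitary invariants}
For completeness, we derive the other conclusions announced in the abstract of
\cite{jjkm}. No novelty is claimed for the statements in this section.

\subsection{\large\sf Irreducibility}
The following combines Propositions 3.3 and 3.7 of \cite{jjkm}.

\begin{prop}
If $T\in\mathcal FB_n(\Omega)$, then every operator commuting with $T$ is upper
triangular, and $T$ is irreducible.
\end{prop}

\begin{proof}
If $X$ commutes with $T$, apply Proposition \ref{triangular} to $\lambda-X$ with
$\lambda>\|X\|$. An orthogonal projection commuting with $T$ is therefore diagonal,
say $P_0\oplus\cdots\oplus P_{n-1}$, and $P_i$ commutes with $T_i$. If $P_i$ and
$I-P_i$ were both non-zero, then by Lemma \ref{generic} both would map some line
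$\ker(T_i-w)$ onto itself, contradicting $P_i(I-P_i)=0$. So each $P_i$ is $0$ or $I$.
Since $P_iS_{i,i+1}=S_{i,i+1}P_{i+1}$ and $S_{i,i+1}\neq0$, they are all $0$ or all $I$.
\end{proof}

\subsection{\large\sf A complete set of unitary invariants}
Let $T,\tilde T\in\mathcal FB_n(\Omega)$. By Lemma \ref{generic} and its proof, there
are an open disc $D\subseteq\Omega$ and a holomorphic section $t_{n-1}$ of
$E_{T_{n-1}}$ over $D$ such that none of the sections
$$t_{n-1},\qquad t_{i-1}:=S_{i-1,i}\,t_i\quad(1\leq i\leq n-1)$$
has a zero in $D$, and such that sections $\tilde t_i$ with the same properties exist
for $\tilde T$. Fix any such choice. The vectors $t_i(w)$, $w\in D$, span a dense
subspace of $\mathcal H_i$, as one sees by applying Lemma \ref{generic} to the
functionals $\langle\,\cdot\,,y\rangle$, $y\neq0$. The same holds for the $\tilde t_i(w)$.

\begin{thm}
The operators $T$ and $\tilde T$ are unitarily equivalent if and only if the following
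functions on $D$ agree with their counterparts for $\tilde T$:
\begin{enumerate}
\item[(i)] $\mathcal K_{T_{n-1}}$;
\item[(ii)] $\|t_{i-1}\|/\|t_i\|$, for $1\leq i\leq n-1$;
\item[(iii)] $\langle S_{i,j}t_j,t_i\rangle/\|t_i\|^2$, for $j\geq i+2$.
\end{enumerate}
\end{thm}

\begin{proof}
These functions do not change when all the $t_i$ are multiplied by one holomorphic
function without zeros. If $T$ and $\tilde T$ are unitarily equivalent, take the $U_i$
of Theorem \ref{rigid}. Then $U_{n-1}t_{n-1}=\phi\,\tilde t_{n-1}$ for such a function
$\phi$, and \eqref{entries} gives $U_it_i=\phi\,\tilde t_i$ for every $i$. Hence the
functions agree.

Conversely, suppose they agree. By (i), $\log(\|t_{n-1}\|/\|\tilde t_{n-1}\|)$ is
harmonic on $D$, so it equals $\log|\phi|$ for a holomorphic $\phi$ without zeros.
Replace every $\tilde t_i$ by $\phi\,\tilde t_i$. Then (ii) and (iii) show that, for all
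$i$ and all $j>i$, the identities
$$\langle t_i(z),t_i(w)\rangle=\langle\tilde t_i(z),\tilde t_i(w)\rangle,\qquad
\langle S_{i,j}t_j(z),t_i(w)\rangle=\langle\tilde S_{i,j}\tilde t_j(z),\tilde t_i(w)\rangle$$
hold when $z=w$; for $j=i+1$ the second is the same as the first. Both sides are
holomorphic in $z$ and anti-holomorphic in $w$, so they hold on $D\times D$. By the
first identity, $t_i(w)\mapsto\tilde t_i(w)$ extends to a unitary $U_i$, and
$U_iT_i=\tilde T_iU_i$. The second then says that $U_iS_{i,j}=\tilde S_{i,j}U_j$. This
is \eqref{entries}.
\end{proof}

When $S_{i,j}=\tilde S_{i,j}=0$ for $j\geq i+2$, in particular when $n=2$, condition
(iii) is automatic, and we obtain Theorems 2.10 and 3.11 of \cite{jjkm}. Invariants for
the whole class $\mathcal FB_n(\Omega)$ are due to the same authors, in the journal
version of that paper.

\end{document}
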